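\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\frd}{f_{\mathit{RD}}}

\title{Sharp Bounds on Condorcet-Consistency and Efficiency\\ for Strategyproof Social Decision Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A social decision scheme (SDS) turns the rankings of $n$ voters over $m$ alternatives into a lottery. Brandt, Lederer, and Romen showed that a strategyproof SDS can guarantee a Condorcet winner probability at most $2/m$, and that it must contain a random dictatorship of weight $1-m\beta$ if no Pareto-dominated alternative gets more than $\beta$. They also identified the extremal SDSs among the anonymous and neutral ones. We strengthen these results. First, we determine the optimal guarantee for winners by every supermajority. It remains $2/m$ up to three-quarters majorities, and in this range we describe all optimal SDSs without symmetry assumptions. Second, we prove a robust random dictatorship theorem that does not depend on $m$: a strategyproof SDS that selects a Pareto-dominated outcome with probability at most $\delta$ contains a random dictatorship of weight $1-3\delta$. The constant $3$ is optimal for every $m\ge3$. Finally, for $n\neq4$ we determine the exact three-way tradeoff between Condorcet-consistency, efficiency, and dictatorial weight, and we remove anonymity and neutrality from the remaining characterizations.
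\end{abstract}

\noindent\textbf{Keywords:} randomized social choice; strategyproofness; Condorcet-consistency; \emph{ex post} efficiency; random dictatorship

\section{Introduction}

When several agents have to agree on one alternative, a voting rule can only work with the preferences they choose to report. One would therefore like truthful reporting to be optimal for every agent. By the theorem of Gibbard~\cite{Gib73} and Satterthwaite~\cite{Sat75}, a deterministic rule with at least three possible outcomes achieves this only by making one voter a dictator. Gibbard~\cite{Gib77} went on to study \emph{social decision schemes} (SDSs), whose outcomes are lotteries. He decomposed every strategyproof SDS into rules that listen to one voter and rules that decide between two alternatives. His \emph{random dictatorship theorem} follows: a strategyproof SDS that never selects a Pareto-dominated alternative draws a voter from a fixed distribution and returns this voter's favorite. Later work has treated the anonymous and neutral case~\cite{Bar79}, weaker incentive constraints~\cite{BL25,Led25}, and restricted domains~\cite{BLT23,Far26}.

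Brandt, Lederer, and Romen~\cite{BLR22} asked how closely strategyproof SDSs can approach Condorcet-consistency and efficiency. Let $\alpha$ be the probability guaranteed to a Condorcet winner, $\beta$ the largest probability of a single Pareto-dominated alternative, and $\gamma$ the largest weight of a random dictatorship contained in the SDS. For $m\ge3$ alternatives and $n\geq3$ voters, they proved
\begin{equation}\label{eq:old}
\alpha\le\frac2m,\qquad \gamma\ge1-m\beta,\qquad \beta\ge\frac{m-2}{m-1}\,\alpha,
\end{equation}
the last one for $m\ge4$ and $n\ge5$. They also characterized equality among anonymous and neutral SDSs. In particular, only the randomized Copeland rule then attains $\alpha=2/m$. Earlier, Leung, Lui, and Pass~\cite{LLP15} had obtained a robust random dictatorship theorem for anonymous rules under weaker assumptions on incentives and unanimity, also with constants that grow with $m$.

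Several questions remain. The first bound in \eqref{eq:old} does not say whether winners by larger majorities can be treated better. The second says nothing about an SDS that is inefficient one percent of the time, once there are a hundred alternatives. Moreover, the extremal SDSs are unknown without symmetry. We prove the following for $m,n\ge3$.

\begin{itemize}
\item Consider alternatives that lose at most $\ell<n/2$ votes in each pairwise comparison, and put $\rho=(m-1)\ell/n$ and $s=\lfloor2\rho\rfloor+1$. The largest probability that a strategyproof SDS can guarantee them is $\max\{\frac2m,\frac{2(s-\rho)}{s(s+1)}\}$. For $\ell\ge n/4$ this equals $2/m$, and we describe all SDSs that attain it (Theorem~\ref{thm:cond}).
\item If a strategyproof SDS puts total probability at most $\delta$ on Pareto-dominated alternatives, then $\gamma\ge1-3\delta$. For no $m$ can the constant $3$ be lowered, even for anonymous SDSs (Theorem~\ref{thm:three}).
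\item For $m\ge4$ and $n\ne4$, three linear inequalities describe the achievable triples $(\alpha,\beta,\gamma)$, and they imply all of \eqref{eq:old} (Theorem~\ref{thm:region}). We also find the frontier between $\alpha$ and $\beta$ for all $m,n\ge3$, and all SDSs that are extremal for it or, if $m\geq4$, for $\gamma\ge1-m\beta$ (Theorem~\ref{thm:extremal}).
\end{itemize}

The first statement contains the bound $2/m$ and its equality case, and shows that the bound survives a considerable weakening of the axiom. The second needs the most work. It improves the bound $\gamma\ge1-m\delta$ implied by \eqref{eq:old} to the best possible constant. For example, an SDS that is inefficient one percent of the time is a random dictatorship $97$ percent of the time, however many alternatives there are. The third statement shows that the uniform random dictatorship, the uniform lottery, and the randomized Copeland rule together realize every achievable tradeoff.

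\section{The model}

There is a set $N$ of $n\ge3$ voters and a set $A$ of $m\ge3$ alternatives. A \emph{profile} $R$ specifies a strict ranking $\succ_i$ of $A$ for each voter $i$, and $n_{xy}(R)$ counts the voters with $x\succ_iy$. An \emph{SDS} $f$ maps each profile to a lottery on $A$, and $f(R,x)$ is the probability of $x$. It is \emph{anonymous} if it is invariant under renaming voters, and \emph{neutral} if it commutes with renaming alternatives.

\subsection{Strategyproofness}

An SDS is \emph{strategyproof} if no voter can, by misreporting, increase the total probability of his $k$ best alternatives for any $k$. Mixtures of strategyproof SDSs are strategyproof. A \emph{unilateral} is a strategyproof SDS that depends on one voter only. A \emph{duple} on a pair $\{x,y\}$ is a strategyproof SDS that always selects $x$ or $y$.

\begin{theorem}[Gibbard~\cite{Gib77}]\label{thm:gib}
The following are equivalent for an SDS.
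\begin{enumerate}
\item[(i)] It is strategyproof.
\item[(ii)] Swapping two adjacent alternatives in one ranking never changes the probability of a third alternative (\emph{localizedness}) and never lowers the probability of the alternative that moves up (\emph{non-perversity}).
\item[(iii)] It is a mixture of unilaterals and duples.
\end{enumerate}
\end{theorem}

By (ii), a duple on $\{x,y\}$ amounts to a monotone function that maps the set of voters with $x\succ_iy$ to the probability of $x$. We call the duple \emph{$\ell$-decisive} if it selects either of its alternatives with certainty whenever at most $\ell$ voters prefer the other one. We write $\ell^*=\lfloor(n-1)/2\rfloor$, so that $\ell^*$-decisive duples follow strict majorities.

We use the following strategyproof SDSs. The dictatorship $d_i$ returns voter $i$'s favorite, and $d_i^{-x}$ returns his favorite in $A\setminus\{x\}$. A \emph{random dictatorship} is a mixture of the $d_i$, and $\frd$ is the uniform one. The \emph{uniform lottery} $f_U$ ignores the profile. A \emph{pairwise rule} draws a pair from a fixed distribution and runs a duple on it. It is a \emph{Copeland rule} if the pair is uniform and all duples are $\ell^*$-decisive. The \emph{randomized Copeland rule} $f_C$ is the Copeland rule that breaks majority ties by a fair coin. For odd $n$ there is no other Copeland rule. Finally, for $1\le s\le m$, the \emph{$s$-truncated Borda rule} draws a voter uniformly and returns his $k$-th best alternative with probability $\frac{2\max\{s+1-k,0\}}{s(s+1)}$.

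\subsection{Relaxed Axioms}

For $0\le\ell\le\ell^*$, an alternative $c$ is an \emph{$\ell$-winner} if $n_{yc}(R)\le\ell$ for all $y\ne c$. Condorcet winners are the $\ell^*$-winners. An alternative is \emph{Pareto-dominated} if all voters rank some fixed other alternative above it. For a strategyproof SDS $f$ we define four quantities.
\begin{itemize}
\item $\alpha_\ell(f)$ is the least probability of an $\ell$-winner over all profiles, and $\alpha(f)=\alpha_{\ell^*}(f)$.
\item $\beta(f)$ is the largest probability of a single Pareto-dominated alternative.
\item $\delta(f)$ is the largest total probability of the Pareto-dominated alternatives in one profile.
\item $\gamma(f)$ is the largest $\gamma$ such that $f=\gamma d+(1-\gamma)g$ for a random dictatorship $d$ and a strategyproof SDS $g$.
\end{itemize}
The quantities $\alpha$, $\beta$, and $\gamma$ are those of~\cite{BLR22}. Let $\Delta_i(f)$ be the least increase in probability that an alternative obtains when voter $i$ moves it from second to first place. Since $g$ is non-perverse, we have the easy half of \cite[Lemma~1]{BLR22}:
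\begin{equation}\label{eq:swap}
\gamma(f)\le\sum_{i\in N}\Delta_i(f).
\end{equation}

Table~\ref{tab} lists some values. There, $\eta=\max\{0,1-(m-1)\ell^*/n\}$ is the least possible fraction of voters who rank a Condorcet winner first. It is $0$ with two exceptions: $\eta\in\{\frac1n,\frac2n\}$ if $m=3$, and $\eta=\frac14$ if $m=n=4$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\toprule
SDS & $\alpha$ & $\beta$ & $\gamma$\\
\midrule
$\frd$ & $\eta$ & $0$ & $1$\\
$f_U$ & $\frac1m$ & $\frac1m$ & $0$\\
any Copeland rule & $\frac2m$ & $\frac{2(m-2)}{m(m-1)}$ & $0$\\
\bottomrule
\end{tabular}
\caption{Guarantees of three basic SDSs.}\label{tab}
\end{table}

\section{Results}

We treat Condorcet-consistency first and then turn to efficiency and the tradeoffs. The theorems are proved in this section and the lemmas in the appendix.

All upper bounds come from evaluating one normal form on suitable random profiles. A \emph{polymatroid} is a monotone submodular function $F:2^A\to\mathbb R$ with $F(\emptyset)=0$. We omit set braces and write $F(x\mid S)=F(S\cup\{x\})-F(S)$. A pair of distinct alternatives $\{x,y\}$ is \emph{modular} for $F$ if $F(x)+F(y)=F(xy)$. The first lemma is a reformulation of Gibbard's decomposition.

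\begin{lemma}\label{lem:form}
Every strategyproof SDS $f$ can be written as
\[
f=\gamma d+\sum_{i\in N}u_i+\sum_e w_eg_e .
\]
Here $\gamma=\gamma(f)$, $d$ is a random dictatorship, $e$ ranges over the pairs of alternatives, $g_e$ is a duple on $e$, and $w_e\ge0$. Moreover, $u_i(R,x)=F_i(x\mid\{y:y\succ_ix\})$ for a polymatroid $F_i$ that has a modular pair $\{x_i,y_i\}$.
\end{lemma}

We fix such a representation and put $W=\sum_iF_i(A)$ and $D=\sum_ew_e$, so that $\gamma+W+D=1$. Let $a_k$ be the sum over $i$ of the expected mass that $u_i$ gives to the $k$-th alternative of a uniformly random ranking. Submodularity gives $a_1\ge\dots\ge a_m\ge0$, and $\sum_ka_k=W$. For $e=\{x,y\}$, let $t_e\in[0,1]$ be the probability of $x$ under $g_e$ when all voters prefer $x$, minus its probability when all voters prefer $y$. We put $T=\sum_ew_et_e$, so that $0\le T\le D$.

\subsection{Condorcet-Consistency}

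The next lemma converts any distribution of the positions of a winner into an upper bound. It rests on averaging over relabelings, as does \cite[Lemma~2]{BLR22}.

\begin{lemma}\label{lem:test}
Let $X_1,\dots,X_n$ be random integers in $\{0,\dots,m-1\}$ whose sum is always $(m-1)\ell$, where $0\le\ell\le\ell^*$. Put $\mu_k=\frac1n\sum_i\Prob(X_i=k-1)$. Then
\[
\alpha_\ell(f)\le\gamma\mu_1+\sum_k\mu_ka_k+\frac{D+T}m .
\]
If equality holds and $T=D$, then every $g_e$ with $w_e>0$ is $\ell$-decisive.
\end{lemma}

For a sharp bound, the positions should be spread as evenly as possible although their sum is fixed. Such couplings are called joint mixes~\cite{WW16}. The one we need is a consequence of the Clebsch--Gordan rule.

\begin{lemma}\label{lem:mix}
Let $s_1,\dots,s_n$ and $L$ be non-negative integers with $\sum_is_i=2L$ and $s_i\le L$ for all $i$. Then there are random variables $X_i$, uniform on $\{0,\dots,s_i\}$, whose sum is always $L$.
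\end{lemma}

\begin{theorem}\label{thm:cond}
Let $0\le\ell\le\ell^*$, $\rho=(m-1)\ell/n$, $s=\lfloor2\rho\rfloor+1$, and $V=\frac{2(s-\rho)}{s(s+1)}$. The maximum of $\alpha_\ell(f)$ over all strategyproof SDSs is $\max\{\frac2m,V\}$.

If $\ell\ge n/4$, and in particular if $\ell=\ell^*$, then $V<\frac2m$. Whenever $V<\frac2m$, a strategyproof SDS attains the maximum if and only if it is a pairwise rule with $\ell$-decisive duples in which each alternative belongs to the drawn pair with probability $\frac2m$.
\end{theorem}

\begin{proof}
Note that $s\le m-1$, because $2\rho<m-1$.

\medskip\noindent\textbf{Claim 1: The value $\max\{\frac2m,V\}$ is the maximum.}
The rule $f_C$ guarantees $\frac2m$. The number of alternatives above an $\ell$-winner, averaged over the voters, is at most $\rho$. So the $s$-truncated Borda rule guarantees $V$.

For the upper bound, let $s_i=s$ for $n(2\rho-s+1)$ voters and $s_i=s-1$ for the other $n(s-2\rho)$ voters. Both numbers are non-negative integers, and $\sum_is_i=2(m-1)\ell$. No $s_i$ exceeds the sum of the others: for $s\ge2$ this follows from $n\ge3$, and for $s=1$ from the parity of the sum. Lemma~\ref{lem:mix} thus provides variables $X_i$ for Lemma~\ref{lem:test}, and they satisfy
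\[
\mu_k\le\mu_1=\frac{s-2\rho}{s}+\frac{2\rho-s+1}{s+1}=V
\]
for all $k$. Consequently,
\begin{equation}\label{eq:V}
\alpha_\ell(f)\le V(\gamma+W)+\frac{D+T}m\le V(1-D)+\frac2mD\le\max\Big\{\frac2m,V\Big\}.
\end{equation}

\medskip\noindent\textbf{Claim 2: The optimal SDSs are as stated.}
The inequality $V<\frac2m$ is equivalent to $\rho>s(m-1-s)/m$. The right-hand side is at most $\frac{(m-1)^2}{4m}<\frac{m-1}4$, so the inequality holds if $\ell\ge n/4$. Also, $\ell^*\ge n/4$ for all $n\geq3$.

Suppose $V<\frac2m$ and $\alpha_\ell(f)=\frac2m$. Then \eqref{eq:V} forces $D=T=1$ and equality in Lemma~\ref{lem:test}. So $f$ is a pairwise rule with $\ell$-decisive duples. Any such rule gives an $\ell$-winner $c$ exactly $\sum_{e\ni c}w_e$. These $m$ numbers sum to $2$, so their minimum is $\frac2m$ if and only if all of them equal $\frac2m$.
\end{proof}

\begin{remark}
For odd $n$, neutrality alone singles out $f_C$ among the SDSs with $\alpha=\frac2m$. Indeed, if everyone ranks $u$ first and $v$ second, then $v$ gets $\frac2m-w_{\{u,v\}}$, so neutrality makes the weights equal. For odd $n$ and $m=3$, the weights are equal in any case, and no symmetry axiom is needed. The non-neutral and non-anonymous examples in \cite[Remark~2]{BLR22} are instances of the family in Theorem~\ref{thm:cond}.
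\end{remark}

\begin{remark}
If $\ell/n=\lambda\in(0,\frac12)$ is fixed and $m$ grows, the optimal guarantee is asymptotically $\frac1m\max\{2,\frac1{2\lambda}\}$. So three quarters is the asymptotic threshold at which truncated Borda rules overtake the randomized Copeland rule.
\end{remark}

\subsection{\emph{Ex Post} Efficiency}

We now bound $\gamma$ in terms of $\delta$. Profiles in which all voters agree do not suffice for this purpose. For instance, if the voters report identical rankings and $n=m$, the uniform mixture of the rules $d_i^{-x_i}$ with distinct $x_i$ misses their favorite only with probability $\frac1m$. This mixture, which appears in the appendix of~\cite{BLR22}, has $\gamma=0$. We therefore let different voters put probability on different dominated alternatives.

A \emph{block structure} is a partition of $A$ into blocks of size at least two, each with one distinguished member, its \emph{head}. The other members are \emph{tails}. A ranking \emph{respects} the structure if each head is above the tails of its block. If all rankings in a profile respect it, then every tail is Pareto-dominated.

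\begin{lemma}\label{lem:block}
There is a random block structure with the following properties.
\begin{enumerate}
\item[(i)] Any two given alternatives are both tails with probability $\frac13$.
\item[(ii)] For every polymatroid $F$ with a modular pair, one can draw a ranking $\succ$ that respects the structure, depending on $F$ and on the structure, such that
\[
\E\sum_{v\text{ tail}}F(v\mid\{u:u\succ v\})\ge\frac{F(A)}3 .
\]
\end{enumerate}
\end{lemma}

The idea is to start the ranking with a block that meets the modular pair $\{x,y\}$. Modularity gives $F(z\mid x)+F(z\mid y)\ge F(z)$ for every other $z$. So the mass that $z$ would take as a head in first place is recovered when $z$ is a tail behind $x$ or $y$. The remaining mass is controlled by decomposing $F$ into threshold functions.

\begin{theorem}\label{thm:three}
Every strategyproof SDS satisfies $\gamma(f)\ge1-3\delta(f)$. Conversely, for all $m$, $n$, and $\gamma\in[0,1]$, there is an anonymous strategyproof SDS with $\gamma(f)=\gamma$ and $\delta(f)\le(1-\gamma)(\frac13+\frac1{6n})$.
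\end{theorem}

\begin{proof}
\textbf{Claim 1: The lower bound holds.}
Draw a block structure as in Lemma~\ref{lem:block}. Given the structure, draw the ranking of each voter $i$ according to part (ii) for $F_i$. In expectation, $u_i$ puts at least $F_i(A)/3$ on tails. By part (i), each duple selects a tail with probability at least $\frac13$. As all tails are Pareto-dominated, $\delta(f)\ge(W+D)/3=(1-\gamma)/3$.

\medskip\noindent\textbf{Claim 2: The constant is optimal.}
Fix two alternatives $x,y$. Let $g$ be the duple that selects $x$ with probability $n_{xy}/n$ if $n_{xy}\ge2$, and with probability $\frac1{2n}$ otherwise. Define
\[
h=\frac1{3n}\sum_{i\in N}\big(d_i^{-x}+d_i^{-y}\big)+\frac13g,\qquad f=\gamma\frd+(1-\gamma)h .
\]
Both SDSs are anonymous and strategyproof. Suppose that voter $i$ ranks $x$ and $y$ in the first two places and all other voters prefer $y$ to $x$. If voter $i$ swaps $x$ and $y$, then $h$ does not change. Hence \eqref{eq:swap} gives $\gamma(f)=\gamma$.

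Let $h'$ arise from $h$ by letting the duple select $x$ with probability exactly $n_{xy}/n$. Then $h'$ draws a voter uniformly and returns his favorite in one of the three sets $A\setminus\{x\}$, $A\setminus\{y\}$, and $\{x,y\}$, chosen uniformly. Each alternative lies in two of these sets. So the voter's overall favorite, which is undominated, is returned with probability at least $\frac23$. The lotteries of $h$ and $h'$ are within total variation distance $\frac13\cdot\frac1{2n}$. Thus $\delta(h)\le\frac13+\frac1{6n}$, and $\delta(f)=(1-\gamma)\delta(h)$.
\end{proof}

\begin{remark}
The case of SDSs that are both anonymous and neutral is much easier. For them, Barber\`a's characterization~\cite{Bar79} gives $\delta\ge(1-\gamma)/2$ when $m\ge4$, by looking at one unanimous profile. To our recollection, the journal version of~\cite{BLR22} comments on this variant, and we claim no novelty for it. Theorem~\ref{thm:three} shows that the constant drops to exactly $\frac13$ without neutrality.
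\end{remark}

We return to the individual bound $\beta$. Let $R^{uv}$ be a profile in which all voters rank $u$ first and $v$ second. The inequality $a_2\ge W/m$ below is the counterpart of the bound for unilaterals in~\cite{BLR22}. We give a short proof that also yields the equality case.

\begin{lemma}\label{lem:beta}
The average of $f(R^{uv},v)$ over all $u\ne v$ is the right-hand side of
\begin{equation}\label{eq:beta}
\beta(f)\ge a_2+\frac{(m-1)D+(m-3)T}{m(m-1)} .
\end{equation}
Moreover, $a_2\ge W/m$. If $a_2=W/m$, then each $u_i$ is a non-negative combination of constant SDSs, $d_i^{-x_i}$, and $d_i^{-y_i}$.
\end{lemma}

\begin{theorem}\label{thm:region}
Let $m\ge4$, $n\ne4$, $\alpha,\beta\ge0$, and $\gamma\in[0,1]$. There is a strategyproof SDS with $\alpha(f)\ge\alpha$, $\beta(f)\le\beta$, and $\gamma(f)=\gamma$ if and only if
\[
\text{(a) }\ m\alpha\le2(1-\gamma),\qquad
\text{(b) }\ m\beta\ge1-\gamma,\qquad
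\text{(c) }\ m(m-1)\beta\ge2(1-\gamma)+m(m-3)\alpha .
\]
In this case, a mixture of $\frd$, $f_U$, and $f_C$ has these properties.
\end{theorem}

\begin{proof}
\textbf{Claim 1: The inequalities are necessary.}
Split the voters into pairs and one triple if $n$ is odd, and into pairs and two triples if $n$ is even. This gives $\ell^*$ groups. In each group, let the $X_i$ be a uniformly random composition of $m-1$ into positive parts. A part takes any given value with probability at most $\frac1{m-2}$ in a pair, and at most $(m-3)/\binom{m-2}2=\frac2{m-2}$ in a triple. Hence $\mu_1=0$ and $\mu_k\le\frac2{m-2}$ for all $k$. With $Y=\sum_k\mu_ka_k$, Lemma~\ref{lem:test} gives
\[
m\alpha\le mY+D+T,\qquad Y\le a_2\le a_1,\qquad \tfrac{m-2}2Y\le W-a_1 .
\]
The last two bounds imply $mY\le2W$, and (a) follows. Lemma~\ref{lem:beta} gives (b), as well as
\[
m(m-1)\beta\ge2(ma_2+D)+(m-3)(ma_2+D+T)\ge2(W+D)+(m-3)m\alpha,
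\]
which is (c).

\medskip\noindent\textbf{Claim 2: The inequalities are sufficient.}
Put $\lambda=\max\{0,m\alpha-(1-\gamma)\}$. By (a), $\lambda\le1-\gamma$. Let $f=\gamma\frd+\lambda f_C+(1-\gamma-\lambda)f_U$. Then $m\alpha(f)\ge1-\gamma+\lambda\ge m\alpha$. Moreover,
\[
m(m-1)\beta(f)\le(m-1)(1-\gamma)+(m-3)\lambda\le m(m-1)\beta,
\]
by (b) if $\lambda=0$ and by (c) otherwise. A voter cannot affect $f_C$ by swapping two adjacent alternatives on which all other voters agree. So \eqref{eq:swap} gives $\gamma(f)=\gamma$.
\end{proof}

\begin{remark}
Inequalities (a) and (c) together give the third bound in \eqref{eq:old}. For $m=3$ and all $n\geq3$, the region is given by $3\beta\ge1-\gamma$ and $\alpha\le\eta\gamma+\frac23(1-\gamma)$. The first condition is necessary by Lemma~\ref{lem:beta}. For the second, use Lemma~\ref{lem:test} with $X_i\in\{0,1\}$ and note that $a_1\le W-a_2\le\frac23W$. The SDS $\gamma\frd+(1-\gamma)f_C$ attains both bounds.

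The case $n=4$ is a true exception. For $m=5$ and $n=4$, draw a voter uniformly and return his first or second choice with probabilities $\frac34$ and $\frac14$. This SDS has $\gamma=\frac12$ and $\alpha=\frac14$, which violates (a).
\end{remark}

Our last theorem describes all extremal SDSs for the second and third bound in \eqref{eq:old}, and extends the third bound to all $m,n\ge3$. Put
\[
\kappa=\frac{(2-m\eta)(m-1)}{2(m-2)},
\]
so that $\kappa=\frac{m-1}{m-2}$ whenever $\eta=0$.

\begin{theorem}\label{thm:extremal}
Let $f$ be a strategyproof SDS.
\begin{enumerate}
\item[(i)] We have $\alpha(f)\le\eta+\kappa\beta(f)$. Equality holds if and only if $f$ is a mixture of a Copeland rule and a random dictatorship, where the latter is uniform if $\eta>0$.
\item[(ii)] For $m\ge4$, we have $\gamma(f)=1-m\beta(f)$ if and only if $f$ is a mixture
\[
f=\gamma d+\lambda f_U+\sum_{i\in N}\sum_{x\in A}\theta_{i,x}d_i^{-x}
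\]
in which $d$ is a random dictatorship, $\sum_i\theta_{i,x}$ does not depend on $x$, and for each voter $i$ at most two of the $\theta_{i,x}$ are positive.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Claim 1: Statement (i) holds.}
Choose fixed $X_i$ with sum $(m-1)\ell^*$ of which exactly $\eta n$ are zero. Lemma~\ref{lem:test} and $a_1\le W-a_2$ give
\[
\alpha(f)\le\eta(\gamma+a_1)+(1-\eta)a_2+\frac{D+T}m\le\eta(1-D)+(1-2\eta)a_2+\frac{D+T}m .
\]
Combining this with \eqref{eq:beta} and the definition of $\kappa$, we obtain
\[
\eta+\kappa\beta(f)-\alpha(f)\ge(\kappa-1+2\eta)\,a_2+\Big(1-\kappa\frac{m-3}{m-1}\Big)\frac{D-T}m .
\]
The first coefficient equals $\frac1{m-2}$ if $\eta=0$, $1-\eta$ if $m=3$, and $\frac14$ if $m=n=4$. The second is positive because $\kappa\le\frac{m-1}{m-2}$. This proves the inequality.

Suppose equality holds. Then $a_2=0$, so $W=0$ by Lemma~\ref{lem:beta}. Also $T=D$, and both Lemma~\ref{lem:test} and \eqref{eq:beta} are tight. Hence the duples are $\ell^*$-decisive, and
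\[
\beta(f)=f(R^{uv},v)=\sum_{e\ni v}w_e-w_{\{u,v\}}\qquad\text{for all }u\ne v .
\]
Exchanging $u$ and $v$ shows that the sum does not depend on $v$, so all $w_e$ are equal. Thus $f$ mixes $d$ with a Copeland rule. If $\eta>0$ and $\gamma>0$, then any set of $\eta n$ voters can be the set that ranks a Condorcet winner first. For $\alpha(f)=\gamma\eta+\frac2mD$, each such set must have weight at least $\eta$ in $d$. As $0<\eta n<n$, this forces $d=\frd$. Conversely, Table~\ref{tab} shows that the stated mixtures satisfy $\alpha(f)\ge\eta+\kappa\beta(f)$.

\medskip\noindent\textbf{Claim 2: Statement (ii) holds.}
Suppose $m\beta(f)=W+D$. By Lemma~\ref{lem:beta}, we have $a_2=W/m$ and $T=0$, and $f(R^{uv},v)=\beta(f)$ for all $u\ne v$. Since $T=0$, the duples of positive weight are constant. So $f$ is a mixture of $d$, constant SDSs, and the rules $d_i^{-x_i}$ and $d_i^{-y_i}$. Let $c_v$ be the weight of the constant outcome $v$, and let $\theta_u$ be the total weight of the rules $d_i^{-u}$. Then $c_v+\theta_u=\beta(f)$ for all $u\ne v$. Hence $\theta_u$ does not depend on $u$, and $c_v$ does not depend on $v$.

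Conversely, let $f$ have the stated form, with $\sum_i\theta_{i,x}=\theta$ for all $x$. For each voter $i$, choose a pair that contains all $x$ with $\theta_{i,x}>0$. Swapping this pair in the first two places of $\succ_i$ affects only $d$, so $\gamma(f)=\gamma$ by \eqref{eq:swap}. The rule $d_i^{-x}$ can select a dominated alternative $v$ only if $x$ is the unique alternative that dominates $v$. Therefore $\beta(f)\le\frac\lambda m+\theta=\frac{1-\gamma}m$, and Lemma~\ref{lem:beta} gives the reverse inequality.
\end{proof}

\begin{remark}
In (ii), all $\theta_{i,x}$ vanish if $2n<m$. They also vanish if $f$ is anonymous or neutral, so either axiom suffices for the characterization in~\cite{BLR22}. To see this, note that moving $v$ past $u$ into first place of $\succ_i$ raises its probability by $b_i-\theta_{i,u}-\theta_{i,v}$, where $b_i$ does not depend on $u$ and $v$. As $\min_x\theta_{i,x}=0$, these increases determine the $\theta_{i,x}$. So anonymity makes them independent of $i$ and neutrality makes them independent of $x$. In both cases the conditions in (ii) force them to be zero.
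\end{remark}

\section{Conclusion}

The limits of strategyproof SDSs persist under much weaker demands than those considered before. Even an alternative that wins every comparison by three quarters of the votes cannot be guaranteed more than $2/m$. A small overall chance $\delta$ of an inefficient outcome leaves weight at most $3\delta$ for anything other than a random dictatorship, whatever the number of alternatives. Giving up anonymity and neutrality adds extremal SDSs, but only those listed in Theorems~\ref{thm:cond} and~\ref{thm:extremal}.

We leave two finer questions open. For fixed $n$, we have only placed the least value of $\delta/(1-\gamma)$ between $\frac13$ and $\frac13+\frac1{6n}$. Also, we have not determined the three-way region for $n=4$ and $m\ge4$.

\appendix
\section*{Appendix: Omitted Proofs}

We begin with the normal form.

\begin{proof}[Proof of Lemma~\ref{lem:form}]
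Write $f=\gamma d+(1-\gamma)g$ with $\gamma=\gamma(f)$, and decompose $g$ by Theorem~\ref{thm:gib}. Merge the duples on each pair. Let $u_i$ be the weighted sum of the unilaterals of voter $i$.

Define $F_i(S)$ as the mass that $u_i$ puts on $S$ when voter $i$ ranks $S$ above $A\setminus S$. Any two such rankings are connected by adjacent swaps inside $S$ or inside its complement. So $F_i$ is well defined by localizedness, and $u_i$ has the claimed form. Non-negativity of $u_i$ says that $F_i$ is monotone. Non-perversity says that $F_i(y\mid S)\ge F_i(y\mid S\cup\{x\})$ for distinct $x,y\notin S$, which is submodularity. Conversely, by Theorem~\ref{thm:gib}, every polymatroid defines a non-negative multiple of a unilateral.

Let $\theta=\min_{x\ne y}\big(F_i(x)+F_i(y)-F_i(xy)\big)\ge0$, and subtract $\theta$ from $F_i(S)$ for all $S\ne\emptyset$. This affects the inequalities above only for $S=\emptyset$, where they remain valid by the choice of $\theta$. Monotonicity is preserved because $\theta\le F_i(x)$ for all $x$. Hence $u_i-\theta d_i$ is a non-negative multiple of a unilateral. The maximality of $\gamma$ forces $\theta=0$, so $F_i$ has a modular pair.
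\end{proof}

\subsection*{Lemmas for Theorem~\ref{thm:cond}}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Fix an alternative $c$ and an ordered list of the other $m-1$ alternatives. Repeat this list $\ell$ times, and cut the resulting sequence into consecutive segments of lengths $X_1,\dots,X_n$. No segment contains a repetition. Let voter $i$ rank exactly the $i$-th segment above $c$. Then $n_{yc}=\ell$ for every $y\ne c$.

Now rename voters and alternatives by independent uniformly random permutations, and continue to call the winner $c$. Each voter's ranking is uniform and independent of the position of $c$ in it. This position is $k$ with probability $\mu_k$. So the expected probability of $c$ from $\gamma d+\sum_iu_i$ is $\gamma\mu_1+\sum_k\mu_ka_k$.

For $e=\{x,y\}$, each of $x$ and $y$ is the winner with probability $\frac1m$. The probabilities that $g_e$ gives to $x$ and to $y$ under their respective unanimous support sum to $1+t_e$. By monotonicity, $g_e$ gives the winner at most $(1+t_e)/m$ in expectation. Summing over $e$ proves the bound.

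If equality holds and $T=D$, then each $g_e$ with $w_e>0$ selects $x$ with certainty whenever $c=x$, and likewise for $y$. Given $c=x$, every set of $\ell$ voters occurs with positive probability as the set that prefers $y$ to $x$. By monotonicity, $g_e$ is $\ell$-decisive.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Let $H_s$ be the irreducible unitary representation of $\mathrm{SU}(2)$ of dimension $s+1$. It has an orthonormal basis $v_0,\dots,v_s$ in which $v_k$ has weight $2k-s$. The Clebsch--Gordan rule~\cite{Hall} states that $H_a\otimes H_b\cong H_{|a-b|}\oplus H_{|a-b|+2}\oplus\dots\oplus H_{a+b}$. Iterating it gives the standard polygon criterion: $H_{s_1}\otimes\dots\otimes H_{s_n}$ contains an invariant unit vector $\psi$ if $\sum_is_i$ is even and no $s_i$ exceeds the sum of the others.

Let $(X_1,\dots,X_n)=(k_1,\dots,k_n)$ with probability $|\langle\psi,v_{k_1}\otimes\dots\otimes v_{k_n}\rangle|^2$. Since $\psi$ has weight zero, $\sum_iX_i=L$ always. The partial trace of $\psi\psi^*$ onto the $i$-th factor commutes with $\mathrm{SU}(2)$, so it is a scalar by Schur's lemma. Its diagonal is the distribution of $X_i$, which is therefore uniform.
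\end{proof}

\subsection*{The lemma for Theorem~\ref{thm:three}}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
We construct the block structure and the ranking, prove two estimates that do not involve $F$, and then decompose $F$.

Given a block structure and a pair of alternatives, we call one member of the pair its \emph{leader}. If exactly one member is a head, it is the leader. Otherwise the leader is the member whose block is larger, with ties broken by a fair coin. The pair is \emph{narrow} if the leader's block has size two.

\medskip\noindent\textbf{Step 1: The block structure.}
We use two types of structures, each with a uniformly random assignment of alternatives to roles. Type~1 has $\lfloor m/2\rfloor$ blocks and type~2 has $\lfloor m/3\rfloor$ blocks, with sizes as equal as possible. For a given pair and type $k$, let $\tau_k$ be the probability that both members are tails, and let $\nu_k$ be the probability that the pair is narrow.

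With $h$ blocks, $b$ of which have size two, there are $b(m-h)+2\binom b2$ narrow pairs. Hence
\[
(\tau_1,\nu_1)=\Big(\frac{m-2}{4(m-1)},\,1\Big)\ \text{ for even }m,\qquad
(\tau_1,\nu_1)=\Big(\frac{m+1}{4m},\,\frac{(m-2)(m-3)}{m(m-1)}\Big)\ \text{ for odd }m .
\]
In both cases $\tau_1\le\frac13$ and $\nu_1+4\tau_1\le2$. For type~2, we have $\nu_2=0$ and $\tau_2=\binom{\lceil2m/3\rceil}2/\binom m2\ge\frac13$. So we can choose type~1 with a probability $\pi$ such that $\pi\tau_1+(1-\pi)\tau_2=\frac13$. This proves (i).

We claim that a given pair is narrow with probability $\pi\nu_1\le\frac23$. If $\tau_2\le\frac12$, then $\nu_k+4\tau_k\le2$ for both types, and averaging gives $\pi\nu_1\le2-\frac43$. For $m\equiv0,1,2\pmod3$, the value of $\tau_2$ is respectively
\[
\frac{2(2m-3)}{9(m-1)},\qquad\frac{2(2m+1)}{9m},\qquad\frac{(2m+2)(2m-1)}{9m(m-1)} .
\]
This is at most $\frac12$ unless $m\in\{5,8,11\}$. For $m=5$ and $m=11$, we have $\nu_1=\frac3{10}$ and $\nu_1=\frac{36}{55}$. For $m=8$, we have $\pi=\frac{17}{27}$. All three numbers are below $\frac23$, which proves the claim.

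\medskip\noindent\textbf{Step 2: The ranking.}
Call the two members of the modular pair \emph{special} and all other alternatives \emph{generic}. Let $x$ be the leader of the pair, $y$ the other member, and $B$ the block of $x$. Then $x$ is a tail exactly if both special alternatives are tails, and $y$ is a head exactly if both are heads. There are never more heads than tails, so
\[
\Prob(x\text{ is a tail})=\tfrac13,\qquad\Prob(y\text{ is a tail})\ge\tfrac23 .
\]
By Step~1, $\Prob(|B|\ge3)\ge\frac13$. Using an additional coin, choose an event $\mathcal E\subseteq\{|B|\ge3\}$ of probability exactly $\frac13$. Build the ranking from the top in five stages, making all unspecified choices uniformly at random.
\begin{enumerate}
\item Rank the head of $B$ first. If $x$ is a tail, rank $x$ second. Otherwise rank a tail of $B$ second, a generic one if possible.
\item If $\mathcal E$ occurs, continue with the rest of $B$.
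\item Continue with the head of the block of $y$ and then with $y$, skipping whichever is already ranked.
\item Continue with the remaining members of the blocks of $x$ and $y$.
\item List the other blocks one after another, each starting with its head.
\end{enumerate}
This ranking respects the structure and has $x$ above $y$. Every generic head is immediately followed by a tail.

\medskip\noindent\textbf{Step 3: Two marked alternatives.}
For $1\le j\le m-2$, let $\bar x_j$ be the higher-ranked of $x$ and the $j$-th generic alternative, and define $\bar y_j$ in the same way from $y$. Put $\bar x_{m-1}=x$ and $\bar y_{m-1}=y$. We claim that
\begin{equation}\label{eq:marks}
\Prob(\bar y_j\text{ is a tail})+\Prob(\bar x_{j'}\text{ is a tail})\ge\tfrac23\qquad\text{for }1\le j\le j'\le m-1 .
\end{equation}
If $x$ is a head, then $\bar y_1$ is the second-ranked alternative, which is a tail. This has probability $\frac23$ and settles $j=1$. For $j\ge2$, we show that both probabilities are at least $\frac13$.
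\begin{itemize}
\item If $x$ is a tail, it is ranked second, so $\bar x_{j'}=x$ for all $j'\ge2$.
\item On $\mathcal E$, the first three positions belong to $B$. They contain two generic or two special alternatives. So $\bar y_2$ is in second or third place and is a tail.
\item If $\mathcal E$ fails, at most two generic alternatives precede $y$, so $\bar y_j=y$ for all $j\ge3$. With probability at least $\frac23-\frac13$, the event $\mathcal E$ fails and $y$ is a tail.
\end{itemize}

\medskip\noindent\textbf{Step 4: Generic tails.}
Let $M_j$ be the number of tails among the first $j$ generic alternatives. We claim that
\begin{equation}\label{eq:count}
\E M_j\ge j/3\qquad\text{for }1\le j\le m-2 .
\end{equation}
We have $M_1=1$ if $x$ is a head and $B\ne\{x,y\}$. The event $B=\{x,y\}$ is impossible for $m=3$, and otherwise has probability at most $\frac m2/\binom m2\le\frac13$. This settles $j=1$.

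Let $j\ge2$. Let $\sigma$ count the generic heads that are immediately followed by a special alternative. Let $\omega$ count the tails among the first $j$ generic alternatives that do not immediately follow a generic head. Of the $j-M_j$ heads among the first $j$ generic alternatives, all but at most $\sigma+1$ are immediately followed by one of the $M_j$ tails. Hence $2M_j\ge j-1+\omega-\sigma$. Inspecting the first three stages gives the following bounds.
\begin{center}
\begin{tabular}{lll}
\toprule
 & $y\in B$ & $y\notin B$\\
\midrule
$x$ is a head & $\sigma=0,\ \omega\ge\ind_{\mathcal E}$ & $\sigma\le1,\ \omega\ge1+\ind_{\mathcal E}$\\
$x$ is a tail & $\sigma=1,\ \omega\ge0$ & $\sigma=2,\ \omega\ge\ind_{\mathcal E}$\\
\bottomrule
\end{tabular}
\end{center}
Let $I$ be the indicator that $x$ is a tail. In all four cases, $2M_j\ge j-1-2I+\ind_{\mathcal E}$. Now use that $M_j$ is an integer. For even $j$, we get $M_j\ge\frac j2-I$, so $\E M_j\ge\frac j2-\frac13\ge\frac j3$. For odd $j\ge3$, we get $M_j\ge\frac{j-1}2-I+\ind_{\mathcal E}$, so $\E M_j\ge\frac{j-1}2\ge\frac j3$.

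\medskip\noindent\textbf{Step 5: Decomposing $F$.}
The joint distribution of structure and ranking is invariant under all permutations of $A$ that map the modular pair to itself. We may therefore replace $F$ by its average over these permutations. This is again a polymatroid with the same modular pair and the same value $F(A)$.

For $0\le j\le m-2$, let $p_j$, $q_j$, and $r_j$ be the values of $F$ on sets with $j$ generic alternatives and with zero, one, and two special alternatives, respectively. Then $p_0=0$ and $r_0=2q_0$. By monotonicity and submodularity, the sequences $r_j-q_j$ and $q_j-p_j$ are non-negative and non-increasing, and $r_j-q_j\le q_j-p_j$. Both start at $q_0$. Hence there are random variables $J\le J'$ in $\{1,\dots,m-1\}$, independent of everything else, such that
\[
q_0\,\Prob(J>j)=r_j-q_j,\qquad q_0\,\Prob(J'>j)=q_j-p_j\qquad(0\le j\le m-2).
\]
The sequence $r_j$ is non-decreasing and concave. So there are $c_1,\dots,c_{m-2}\ge0$ with $r_j-r_0=\sum_kc_k\min\{j,k\}$. For a set $S$ with $j$ generic alternatives, we obtain
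\begin{align*}
F(S)={}&q_0\,\Prob(S\text{ contains both special alternatives, or }j\ge J)\\
&+q_0\,\Prob(S\text{ contains a special alternative, or }j\ge J')+\sum_kc_k\min\{j,k\} .
\end{align*}
Indeed, the right-hand side equals $r_j$, $q_j$, or $p_j$ according as $S$ contains two, one, or no special alternatives.

Let $S$ run through the initial segments of the ranking. The first term assigns mass $q_0$ to $\bar y_J$, and the second assigns $q_0$ to $\bar x_{J'}$. The $k$-th summand of the third assigns $c_k$ to each of the first $k$ generic alternatives. By \eqref{eq:marks} and \eqref{eq:count}, the expected mass on tails is at least
\[
\frac23q_0+\frac13\sum_kkc_k=\frac{r_0+(r_{m-2}-r_0)}3=\frac{F(A)}3 .\qedhere
\]
\end{proof}

\subsection*{The lemma for Theorems~\ref{thm:region} and~\ref{thm:extremal}}

\begin{proof}[Proof of Lemma~\ref{lem:beta}]
In $R^{uv}$, the alternative $v$ is Pareto-dominated and gets nothing from $d$. The $u_i$ together give it $a_2$ on average. Each member of a pair $e$ plays the role of $v$ in $m-1$ of the profiles. It is unanimously preferred to the other member in $m-2$ of them and unanimously beaten in one. So $g_e$ contributes a total of $(m-2)(1+t_e)+(1-t_e)=(m-1)+(m-3)t_e$. This proves \eqref{eq:beta}.

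For $a_2\ge W/m$, it suffices to show that $\sum_{u\ne v}F(v\mid u)\ge(m-1)F(A)$ for every polymatroid $F$ with a modular pair $\{x,y\}$. Let $Z=A\setminus\{x,y\}$. By modularity of the pair and submodularity, we have, for $z\in Z$,
\begin{align*}
F(x\mid y)+F(y\mid x)&=F(xy),\\
F(z\mid x)+F(z\mid y)&=F(xz)+F(yz)-F(xy)\ge F(z)+F(z\mid xy),\\
\textstyle\sum_{v\ne z}F(v\mid z)&\ge F(A)-F(z),\\
\textstyle\sum_{z'\in Z}F(z'\mid xy)&\ge F(A)-F(xy).
\end{align*}
Add the first line to the sum over $z\in Z$ of the second and third lines, and then apply the fourth. This gives the desired inequality.

If equality holds, then the third and fourth lines are tight. Their right-hand sides are telescoping sums of marginal values, in any order, and each term is at most the corresponding term on the left. So $F(v\mid S)=c_v:=F(v\mid A\setminus\{v\})$ whenever $v\notin S$ and $S$ meets $Z$ or contains $\{x,y\}$. Put $H(S)=F(S)-\sum_{v\in S}c_v$. Then $H(S)=H(A)$ for all $S$ other than $\emptyset$, $\{x\}$, and $\{y\}$. Moreover, $H(x),H(y)\ge0$ by submodularity, and $H(x)+H(y)=H(xy)=H(A)$. Therefore
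\[
F(S)=\sum_{v\in S}c_v+H(x)\,\ind[S\not\subseteq\{y\}]+H(y)\,\ind[S\not\subseteq\{x\}] .
\]
For $F=F_i$, these three terms are the polymatroids of a combination of constant SDSs, of $H(x)\,d_i^{-y}$, and of $H(y)\,d_i^{-x}$.
\end{proof}

\end{document}
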